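\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, bm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\def \R {\mathbb{R}}
\def \NN {\mathcal{N}}
\def \tran {\mathsf{T}}
\def \a {\bm{a}}
\def \g {\bm{g}}
\def \h {\bm{h}}
\def \u {\bm{u}}
\def \v {\bm{v}}
\def \x {\bm{x}}
\def \y {\bm{y}}
\def \z {\bm{z}}
\def \xhat {\widehat{\bm{x}}}
\def \A {\bm{A}}
\def \G {\bm{G}}
\def \Id {\bm{I}}
\def \P {\bm{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A leave-one-out proof for the generalized Lasso]{A leave-one-out proof of the Plan--Vershynin theorem on the generalized Lasso}
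\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plan and Vershynin showed that constrained least squares estimates a structured signal from Gaussian measurements even after the measurements have passed through an unknown non-linearity. We give a short, self-contained proof of their theorem, for tangent cones and for general sets at once, under the original moment assumptions. The deep ingredient of earlier proofs is a lower bound for a Gaussian matrix on a set of small mean width. We obtain it from a telescoping sum, by replacing the terms of a linear form with their positive parts one at a time. The argument needs no Gaussian comparison, concentration of measure, symmetrization, contraction or covering. Its only tools are rotation invariance and the inequalities of Markov and Cauchy--Schwarz.
\end{abstract}

\maketitle

\section{Introduction}

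Suppose that a vector $\x$ in a known set $K \subset \R^n$ is observed through noisy linear measurements $\y = \A\x + \z \in \R^m$. A natural estimate of $\x$ is a solution $\xhat$ of the {\em $K$-Lasso},
\begin{equation}\label{eq: lasso}
\text{minimize } \|\A\x' - \y\|_2 \quad \text{subject to} \quad \x' \in K.
\end{equation}
Plan and Vershynin \cite{PV} proved that, for Gaussian $\A$, this program remains accurate when $\y$ is an unknown non-linear function of $\A\x$. It then estimates a multiple of $\x$, and the error is governed by the mean width of $K$.

Their proof imports one substantial fact: a Gaussian matrix is bounded below on any set of directions whose mean width is small compared with $\sqrt{m}$. Some fact of this kind is unavoidable. Already for noiseless linear observations, the theorem says that the kernel of $\A$ meets a narrow cone only at the origin, which is Gordon's escape theorem \cite{Gordon} up to constants. So the question for anyone who wants a simple proof is this:
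\begin{quote}
{\em How little is needed to bound a Gaussian matrix from below on an arbitrary set?}
\end{quote}
We show that the two inequalities $\max(s,0) \ge s$ and $\max(s,0) \ge 0$ do nearly all the work. The resulting proof of the Plan--Vershynin theorem, given in Section~\ref{sec: proofs}, starts from first principles.

\subsection{Model}\label{sec: model}

The model is that of \cite{PV}. The signal $\x \in S^{n-1}$ is fixed, and the rows $\a_1,\dots,\a_m$ of $\A$ are independent $\NN(0,\Id)$ vectors. We observe
\[
y_i = f_i(\ip{\a_i}{\x}), \qquad i = 1,\dots,m,
\]
where the $f_i$ are independent copies of a possibly random function $f:\R\to\R$, and are independent of $\A$. The non-linearity enters only through the three numbers
\[
\mu := \E f(g) g, \qquad \sigma^2 := \E (f(g) - \mu g)^2, \qquad \eta^2 := \E (f(g) - \mu g)^2 g^2,
\]
where $g \sim \NN(0,1)$ is independent of $f$. We assume only that they are finite. For example, 1-bit observations $f = \sign$ have $\mu = \sqrt{2/\pi}$ and $\sigma^2 = \eta^2 = 1 - 2/\pi$.

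\subsection{Main results}

Throughout, $\g \sim \NN(0,\Id)$ and $B_2$ is the Euclidean unit ball of $\R^n$.

\begin{definition}
A set $H \subset \R^n$ is {\em star shaped} if $\lambda H \subset H$ for all $\lambda \in [0,1]$. Its {\em local mean width} at scale $t>0$ is
\[
w_t(H) := \E \sup_{\u \in H \cap tB_2} \ip{\g}{\u}.
\]
\end{definition}

We state the theorem with explicit constants, which we have not tried to optimize.

\begin{theorem}[Plan--Vershynin, general sets]\label{thm: main}
In the model of Section~\ref{sec: model}, assume that $\mu\x \in K$. Let $H$ be a star shaped set containing $K - \mu\x$, put $d_t := w_t(H)^2/t^2$, and let $0<\delta<1$. Then with probability at least $1-\delta$, for all $t>0$ such that
\begin{equation}\label{eq: sample size}
m \ge (32/\delta)^2 \, d_t,
\end{equation}
every solution $\xhat$ of \eqref{eq: lasso} satisfies
\begin{equation}\label{eq: main}
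\|\xhat - \mu\x\|_2 \le \frac{32\pi}{\delta} \cdot \frac{\sqrt{d_t}\,\sigma + \eta}{\sqrt{m}} + t.
\end{equation}
\end{theorem}

For convex $K$ one can take $H = K - \mu\x$. With $\delta = 0.01$ this is \cite[Theorem~1.9]{PV}, and general $H$ covers the extension in the footnote to that theorem. The other main result of that paper, \cite[Theorem~1.4]{PV}, is the case $\delta=0.01$ of the next statement.

\begin{corollary}[Plan--Vershynin, tangent cones]\label{cor: cone}
In the same model, let $K$ be any set containing $\mu\x$. Let $D := \{\tau\h : \tau \ge 0,\ \h \in K - \mu\x\}$ be its tangent cone and put $d(K) := w_1(D)^2$. If $m \ge (32/\delta)^2 d(K)$, then with probability at least $1-\delta$ every solution of \eqref{eq: lasso} satisfies
\[
\|\xhat - \mu\x\|_2 \le \frac{32\pi}{\delta} \cdot \frac{\sqrt{d(K)}\,\sigma + \eta}{\sqrt{m}}.
\]
\end{corollary}

\begin{proof}
Take $H = D$. Then $d_t = d(K)$ for all $t$, and we let $t \to 0$ in \eqref{eq: main}.
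\end{proof}

\begin{remark}[Unknown covariance]
The change of variables in \cite[Corollary~1.6]{PV} applies as before. If $\a_i \sim \NN(0,\Sigma)$ and $\|\sqrt{\Sigma}\x\|_2 = 1$, write $\A = \G\sqrt{\Sigma}$ with $\G$ standard Gaussian. Then $\sqrt{\Sigma}\xhat$ solves the $\sqrt{\Sigma}K$-Lasso with matrix $\G$ and signal $\sqrt{\Sigma}\x$. Both results therefore bound $\|\sqrt{\Sigma}(\xhat - \mu\x)\|_2$, with $\sqrt{\Sigma}H$ and $\sqrt{\Sigma}D$ in place of $H$ and $D$.
\end{remark}

\subsection{Key idea in the proof}

Write $s_+ = \max(s,0)$. Given a set $T$ of unit vectors, we compare
\[
\min_{\v \in T} \sum_{i=1}^m \ip{\a_i}{\v}
\qquad \text{with} \qquad
\min_{\v \in T} \sum_{i=1}^m \ip{\a_i}{\v}_+ .
\]
The expectation of the first minimum is $-\sqrt{m}$ times the mean width of $T$. The second minimum is a lower bound for $\|\A\v\|_1$ on $T$. We pass from the first to the second by changing one term at a time. At step $k$ we test the minimum at the best vector for the {\em other} $m-1$ terms. That vector does not depend on $\a_k$, and this shows that each step gains at least $\E g_+$ on average. The total gain is linear in $m$, so it overtakes the initial deficit once $m$ is a large multiple of the squared mean width.

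Moreover, $m \E g_+$ is exactly the mean of the second sum at any single point of $T$. The gap between the value at that point and the minimum is thus non-negative and has small mean. This lets Markov's inequality take the place of concentration of measure.

\section{Related literature}

The observation that least squares with Gaussian regressors estimates $\mu\x$ goes back to Brillinger \cite{Brillinger}. Theorem~\ref{thm: main} and Corollary~\ref{cor: cone} are due to Plan and Vershynin \cite{PV}, who built on their work with Yudovina \cite{PVY}. Later papers give exact asymptotics \cite{TAH}, treat non-Gaussian data \cite{GK}, and obtain bounds that are uniform in $\x$ under stronger assumptions on $f$ \cite{GS, ABC}. We do not address those extensions.

We keep the standard outline used in \cite{PV}: expand the loss into a quadratic term and a cross term, and rescale inside a star shaped set. Our bound on the cross term, Lemma~\ref{lem: cross}, is \cite[Lemma~4.3]{PV}. We prove it in condensed form, by the orthogonal decomposition of \cite{PVY, PV}. The contribution of this note is the treatment of the quadratic term.

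\subsection{Earlier lower bounds for the quadratic term}

There are four established routes to a bound like Lemma~\ref{lem: lower} below.
\begin{enumerate}
\item Gordon's theorem \cite{Gordon}, used in \cite{PV} for cones, rests on a min--max comparison inequality and Gaussian concentration; see \cite[Section~3]{Tropp}.
\item The uniform deviation inequality for $\|\A\v\|_1$ from \cite{PVtess}, used in \cite{PV} for general sets, rests on symmetrization, the contraction principle \cite[Theorem~4.12]{LT} and Gaussian concentration; see \cite[Section~5]{V}.
\item Mendelson's small-ball method \cite{Mendelson} uses symmetrization, contraction and the bounded differences inequality; see \cite[Section~5]{Tropp}.
\item The matrix deviation inequality \cite{LMPV} uses an estimate on sub-Gaussian increments and the majorizing measure theorem.
\end{enumerate}

The second route is the simplest one we know of and the closest to ours, and we borrow from it the passage through the $\ell_1$ norm. Symmetrization and contraction would give our inequality \eqref{eq: mean} with $2w$ in place of $w$. Exchanging one summand at a time is also an old device, familiar from Lindeberg's method and from the proof of the contraction principle itself, and so is leaving out an observation to gain independence. The contraction route, however, must first introduce an independent copy of $\A$ and random signs, and then compare pairs of maximizers at each step. Here each step is the two-line estimate \eqref{eq: two lines}, on the original matrix and with a single test vector. We have not seen this argument in the literature.

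\section{Proof of main results}\label{sec: proofs}

Put $\z := \y - \mu\A\x$. For a non-empty compact set $T \subset S^{n-1}$, define
\[
p(\u) := \max_{\v \in T \cup \{0\}} \ip{\u}{\v}, \qquad w := \E p(\g).
\]
The function $p$ is positively homogeneous and subadditive, and $0 \le p(\u) \le \|\u\|_2$. We need two estimates.

\begin{lemma}[Quadratic term]\label{lem: lower}
With probability at least $1 - 16w/\sqrt{m}$,
\[
\min_{\v \in T} \|\A\v\|_2^2 \ge \frac{m}{8\pi}.
\]
\end{lemma}

\begin{lemma}[Cross term]\label{lem: cross}
$\E p(\A^\tran\z) \le (w\sigma + \eta)\sqrt{m}$.
\end{lemma}

We first deduce the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Fix $t$ satisfying \eqref{eq: sample size}, and let $T$ be the closure of $\{\v \in S^{n-1} : t\v \in H\}$. The error $\h := \xhat - \mu\x$ lies in $H$. Only the case $\|\h\|_2 > t$ needs attention, and then $\v := \h/\|\h\|_2 \in T$ because $H$ is star shaped. In particular, we may assume that $T$ is non-empty.

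Since $t(T \cup \{0\})$ lies in the closure of $H \cap tB_2$, we have $w \le \sqrt{d_t}$. By Lemma~\ref{lem: lower}, and by Lemma~\ref{lem: cross} with Markov's inequality, each of the following events has probability at least $1 - \delta/2$:
\[
\min_{\u \in T} \|\A\u\|_2^2 \ge \frac{m}{8\pi},
\qquad\qquad
p(\A^\tran\z) \le \frac{2}{\delta}\big(\sqrt{d_t}\,\sigma + \eta\big)\sqrt{m}.
\]
Let $E_t$ be their intersection. As $\mu\x$ is feasible for \eqref{eq: lasso}, we have $\|\A\h - \z\|_2 \le \|\z\|_2$, that is, $\|\A\h\|_2^2 \le 2\ip{\A^\tran\z}{\h}$. Dividing by $\|\h\|_2$, we obtain on $E_t$
\[
\frac{m}{8\pi}\|\h\|_2 \le \|\A\v\|_2^2 \, \|\h\|_2 \le 2\ip{\A^\tran\z}{\v}
\le \frac{4}{\delta}\big(\sqrt{d_t}\,\sigma + \eta\big)\sqrt{m}.
\]
This gives \eqref{eq: main} for the fixed $t$.

The right side of \eqref{eq: main} is deterministic. Among the $t$ satisfying \eqref{eq: sample size}, choose a sequence $t_j$ along which it tends to its infimum. With probability at least $1-\delta$ infinitely many of the events $E_{t_j}$ occur, and then \eqref{eq: main} holds for all such $t$ at once.
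\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: lower}]
Let $\kappa := \E g_+ = 1/\sqrt{2\pi}$. For $0 \le k \le m$ define
\[
M_k := \min_{\v \in T} \Big[ \sum_{i \le k} \ip{\a_i}{\v}_+ + \sum_{i > k} \ip{\a_i}{\v} \Big].
\]
These variables are integrable, as $|M_k| \le \sum_i \|\a_i\|_2$. Fix $k \ge 1$ and condition on all rows except $\a_k$. Let $F(\v)$ be the expression in brackets with the $k$-th term left out, and let $\v_*$ minimize $F$ on $T$. Neither $F$ nor $\v_*$ depends on $\a_k$. We have
\[
M_k = \min_{\v \in T} \big[F(\v) + \ip{\a_k}{\v}_+\big], \qquad
M_{k-1} = \min_{\v \in T} \big[F(\v) + \ip{\a_k}{\v}\big].
\]
The inequalities $s_+ \ge s$ and $s_+ \ge 0$ give, respectively,
\begin{equation}\label{eq: two lines}
\begin{aligned}
M_k &\ge M_{k-1}, \\
M_k &\ge F(\v_*) \ge M_{k-1} - \ip{\a_k}{\v_*}.
\end{aligned}
\end{equation}
Hence $M_k - M_{k-1} \ge (-\ip{\a_k}{\v_*})_+$. Since $\ip{\a_k}{\v_*}$ is conditionally standard normal, $\E M_k - \E M_{k-1} \ge \kappa$. Also $M_0 \ge -p(-\sum_i \a_i)$, and $-\sum_i \a_i$ is distributed as $\sqrt{m}\,\g$. Summing over $k$, we get
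\begin{equation}\label{eq: mean}
\E M_m \ge \kappa m - w\sqrt{m}.
\end{equation}

Now fix any $\v_0 \in T$ and let $Y := \sum_i \ip{\a_i}{\v_0}_+$. Then $Y \ge M_m$, and $Y$ has mean $\kappa m$ and variance at most $m \E g_+^2 = m/2$. Note also that $w \ge \E\ip{\g}{\v_0}_+ = \kappa$, so $2w \ge 1/\sqrt{2}$. By \eqref{eq: mean},
\[
\E|M_m - \kappa m| \le \E(Y - M_m) + \E|Y - \kappa m| \le w\sqrt{m} + \sqrt{m/2} \le 3w\sqrt{m}.
\]
By Markov's inequality, $M_m \ge \kappa m/2$ except with probability at most $6w/(\kappa\sqrt{m}) \le 16w/\sqrt{m}$. When this holds, every $\v \in T$ satisfies
\[
\|\A\v\|_2 \ge \frac{\|\A\v\|_1}{\sqrt{m}} \ge \frac{M_m}{\sqrt{m}} \ge \frac{\kappa\sqrt{m}}{2} = \sqrt{\frac{m}{8\pi}}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: cross}]
Let $g_i := \ip{\a_i}{\x}$ and $\P := \Id - \x\x^\tran$. Then $\a_i = g_i\x + \P\a_i$ and $z_i = f_i(g_i) - \mu g_i$, and subadditivity gives
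\[
p(\A^\tran\z) \le \Big|\sum_i z_i g_i\Big| + p\Big(\sum_i z_i \P\a_i\Big).
\]
The variables $z_i g_i$ are independent, with mean zero (by the definition of $\mu$) and variance $\eta^2$. So the first term has expectation at most $\eta\sqrt{m}$.

The Gaussian vectors $\P\a_i$ are independent of all the $g_j$ and $f_j$, and hence of $\z$. Given $\z$, the sum $\sum_i z_i\P\a_i$ is therefore distributed as $\|\z\|_2\,\P\g$. So the second term has expectation $\E\|\z\|_2 \cdot \E p(\P\g) \le \sigma\sqrt{m}\,\E p(\P\g)$. Finally, $\P\g$ is the midpoint of $\g$ and its reflection $(2\P - \Id)\g$. Both are standard Gaussian vectors, so $\E p(\P\g) \le w$.
\end{proof}

\section{Discussion}

The proof recovers the main results of \cite{PV} with their hypotheses and error rates unchanged. What it gives up is numerical precision in the intermediate Lemma~\ref{lem: lower}. From \eqref{eq: mean} we get $\E\min_{\v \in T}\|\A\v\|_2 \ge \sqrt{m/(2\pi)} - w$, whereas Gordon's theorem has the sharp leading term $\sqrt{m-1}$ and an exponentially small failure probability. This makes the absolute constant in \eqref{eq: sample size} large. It does not affect the statements in \cite{PV}, which have unspecified absolute constants and confidence $0.99$. We do not know whether an equally short argument can reach the sharp constant.

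The telescoping step uses the Gaussian distribution only to evaluate expectations. For any independent integrable random vectors $\a_i$ and any non-empty compact $T \subset \R^n$, the estimate \eqref{eq: two lines} gives
\[
\E\min_{\v \in T} \sum_{i=1}^m \ip{\a_i}{\v}_+
\ \ge\ \sum_{i=1}^m \min_{\v \in T} \E\big(-\ip{\a_i}{\v}\big)_+ \ +\ \E\min_{\v \in T} \sum_{i=1}^m \ip{\a_i}{\v}.
\]
It may therefore be of use for other designs. The cross term is different: there the independence of $\ip{\a_i}{\x}$ and $\P\a_i$ is a Gaussian property on which the argument depends.

\end{document}
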